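\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\hess}{\operatorname{Hess}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\RR}{\mathbb R}
\newcommand{\mcomp}{C_c^{\infty}(M)}
\newcommand{\hmax}{H_{p,\max}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Separation of the Drift on Complete Manifolds]{Separation of the Drift and $L^p$-Domains of Generalized Ornstein--Uhlenbeck Operators on Arbitrary Complete Riemannian Manifolds}
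\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a geodesically complete weighted Riemannian manifold with (non-negative) Laplacian $\Delta$, and let $1<p<\infty$. We prove the inequality $\|\Delta u\|_p+\|Yu\|_p\le C(\|\Delta u+Yu\|_p+\|Uu\|_p)$ for every vector field $Y$ whose deformation tensor and divergence are dominated by a slowly varying function $U\geq1$. Nothing is assumed about the size of $Y$ or about the curvature, injectivity radius, or volume growth of $M$, and $C$ is independent of the dimension. For the generalized Ornstein--Uhlenbeck expression $P^du=\Delta u+(d\phi)^\sharp u-Xu+Vu$ in $L^p(M,e^{-\phi}d\nu_g)$, we show on every complete manifold that the domain is the intersection of the domains of the four terms, for a class of drifts that includes non-sectorial ones. We also determine the exact geometric condition under which the domain is a weighted Sobolev space. A counterexample shows that, for each $p>2$, the hypothesis on the deformation tensor cannot be omitted.
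\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
The \emph{generalized Ornstein--Uhlenbeck operator}
\begin{equation}\label{E:P}
P^du=\Delta u+(d\phi)^\sharp u-Xu+Vu
\end{equation}
on a Riemannian manifold $(M,g)$ describes a diffusion with drift which is killed at the rate $V\ge0$. Here $\Delta$ is the non-negative Laplacian, $\phi$ is a real function, and $X$ is a real vector field. The operator is studied in $L^p_\mu$, $1<p<\infty$, where $d\mu=e^{-\phi}d\nu_g$ and $\nu_g$ is the volume measure. The basic regularity question is whether $u\in L^p_\mu$ and $P^du\in L^p_\mu$ force each of the four terms in~\eqref{E:P} to belong to $L^p_\mu$. After Everitt and Giertz~\cite{EG}, this property is called \emph{separation}.

On $\RR^n$ the question has been pursued along two lines. The papers~\cite{MPRS05,KY,SY} deal with the sectorial case, in which $|X|$ is dominated by $U^{1/2}$, where $U=1+|d\phi|^2+V$. They identify the domain with a weighted Sobolev space. The second line concerns drifts that are too large to be perturbations. It includes linear drifts~\cite{MPRS02}, Lipschitz drifts~\cite{MPV,PRS}, and drifts growing like $|x|\log|x|$~\cite{HLPRS}. Closest to our hypotheses is the paper~\cite{CF}, where the derivative of the drift is controlled by the potential and the drift itself obeys a growth condition.

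The problem was brought to manifolds by Milatovic and Saratchandran~\cite{MS}. In the sectorial case they proved that completeness suffices for semigroup generation and for the separation of $Vu$. To separate the first-order terms and to identify the domain, they assumed that $M$ has bounded Ricci curvature and positive injectivity radius. These hypotheses provide the estimate
\begin{equation}\label{E:full-grad}
\|U^{1/2}dv\|_p\le\varepsilon\|\Delta v\|_p+C_\varepsilon\|Uv\|_p,\qquad v\in\mcomp,
\end{equation}
and the Calder\'on--Zygmund inequality of~\cite{GP},
\begin{equation}\tag{CZ(p)}
\|\hess v\|_p\le C(\|\Delta v\|_p+\|v\|_p),\qquad v\in\mcomp.
\end{equation}
On a general complete manifold (CZ(p)) fails, and for $p>2$ so does~\eqref{E:full-grad}, even with $U=1$.

In this article we show that separation needs neither inequality. What matters is the rate at which the flow of the drift distorts the metric. Our main result, theorem~\ref{T:sep}, says that on every complete weighted manifold, and for all $1<p<\infty$,
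\begin{equation}\label{E:main}
\|\Delta u\|_p+\|Yu\|_p\le C\left(\|\Delta u+Yu\|_p+\|Uu\|_p\right),
\end{equation}
provided that the Lie derivative $\Lie_Yg$ and $\div Y$ are dominated by a slowly varying function $U$. There is no bound on $|Y|$ and no smallness condition, and the constant does not depend on the dimension. To our knowledge, this combination is new on $\RR^n$ as well.

For the operator~\eqref{E:P} we obtain the following picture. Under the conditions of~\cite{MS} on the coefficients, separation holds on \emph{every} complete manifold if $p\le2$. It holds for all $p$ if $|\Lie_Xg|\le KU$, and in particular if $X=0$. With such a bound on $\Lie_Xg$ we can also treat non-sectorial drifts (theorem~\ref{T:ou}). The domain is the expected weighted Sobolev space if and only if a weighted form of (CZ(p)) holds (theorem~\ref{T:sob}). Finally, for each $p>2$, separation fails for some bounded divergence-free field on a Cartan--Hadamard surface (theorem~\ref{T:ex}). We work with scalar functions throughout.

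The proofs start from the observation that, for $p>2$, the commutator $[\Delta,Y]$ can be controlled without controlling $du$ in $L^p$. As a bilinear form, it involves $du$ only in products with a test function $v$ and its differential. Such products can be estimated on any manifold (lemma~\ref{L:bil}). This lemma is a stationary, weighted relative of the bilinear embedding of Dragi\v cevi\'c and Volberg~\cite{DV}, and its proof borrows the splitting $|u|^p\gtrless|v|^q$ from the Bellman function of Nazarov and Treil~\cite{NT}.

We then invert the sum of the diffusion and the drift by a contour integral. Here we adapt ideas of Da Prato--Grisvard~\cite{DG} and Kalton--Weis~\cite{KW}; see~\cite{MP,PS} for abstract theorems on non-commuting sums. When $U$ is unbounded our commutator estimate is critical: it bounds the norm of the error integrand only by $C/|\zeta|$, which is not integrable. We overcome this by showing that the contribution of the spectral parameter $\zeta$ is concentrated on the set where $U$ is proportional to $|\zeta|$.

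The paper has nine sections. Section~\ref{S:res} contains the notations and the results, and section~\ref{S:prelim} the preliminary material. The bilinear estimate and the commutator estimate are proved in sections~\ref{S:bil} and~\ref{S:comm}. In section~\ref{S:main} we prove~\eqref{E:main}, and in section~\ref{S:gen} we draw its first consequences. Section~\ref{S:ou} treats the operator~\eqref{E:P}, and section~\ref{S:ex} gives the counterexample.

\section{Notations and Results}\label{S:res}
\subsection{Basic Notations}
Throughout, $(M,g)$ is a connected, geodesically complete Riemannian $n$-manifold without boundary, and $\sigma$ is a measure on $M$ with a smooth positive density. The spaces $L^r$, the norms $\|\cdot\|_r$, the divergence $\div$, the Laplacian $\Delta=d^\dagger d\geq0$, and all integrals without an indicated measure refer to $\sigma$. We fix $1<p<\infty$ and set $q=p/(p-1)$ and $p^*=\max\{p,q\}$.

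Functions are complex-valued unless stated otherwise. The pairing $(u,v)=\int uv$ and the product $\langle\cdot,\cdot\rangle$ of one-forms are complex \emph{bilinear}. Vector fields are smooth and real. The \emph{deformation tensor} of $Y$ is the Lie derivative $\Lie_Yg$, and $|\Lie_Yg|$ is its pointwise operator norm. The \emph{maximal realization} of a differential expression $S$ in $L^p$ has the domain $\{u\in L^p\colon Su\in L^p\}$, with $Su$ taken in the sense of distributions.

\subsection{Assumptions on $U$, $Y$, and $G$}
Let $1\le U\in C^1(M)$, let $Y$ be a vector field, and let $K\ge1$. We use the conditions
\begin{enumerate}
\item[(D1)] $|dU|\le KU^{3/2}$;
\item[(D2)] $|\Lie_Yg|+|\div Y|\le KU$;
\item[(D3)] $|YU|\le KU^2$.
\end{enumerate}
For a real potential $G\in L^\infty_{\loc}(M)$ we also use the condition
\begin{enumerate}
\item[(D4)] there exist $\delta>0$ and $\beta\ge0$ such that
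\[
G-\frac{\div Y}{p}-\frac{|YU|}{U}-\frac{p^*-1}{4}\,\frac{|dU|^2}{U^2}\ge\delta U-\beta .
\]
\end{enumerate}

\subsection{Statement of the Separation Result}
\begin{theorem}\label{T:sep}
Assume (D1)--(D3). If $Uu\in L^p$ and $\Delta u+Yu\in L^p$, then $\Delta u\in L^p$ and $Yu\in L^p$. Moreover, \eqref{E:main} holds with a constant $C$ that depends only on $p$ and $K$.
\end{theorem}

\begin{theorem}\label{T:gen}
Assume (D1)--(D4) and $|G|\le KU$. Then the maximal realization of $S=\Delta+Y+G$ in $L^p$ has the domain
\[
\{u\in L^p\colon \Delta u,\ Yu,\ Uu\in L^p\}.
\]
It has $\mcomp$ as a core, and its negative generates a positive quasi-contractive $C_0$-semigroup. On this domain,
\[
\|\Delta u\|_p+\|Yu\|_p+\|Uu\|_p\le C(p,K,\delta,\beta)\,\|(S+\beta)u\|_p .
\]
\end{theorem}

For instance, take $U=1$ and $G=0$. For \emph{any} complete manifold and \emph{any} smooth measure, the domain of $\Delta+Y$ is then $\dom(\Delta)\cap\dom(Y)$ as soon as $\Lie_Yg$ and $\div Y$ are bounded.

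The Riesz transform is bounded for $p\le2$ on every complete manifold~\cite{CJLL}, whereas the range $p>2$ requires further hypotheses; see~\cite{CDLY} and the references there. Our method shows that no such hypotheses are needed in directions of bounded deformation.

\begin{cor}\label{C:riesz}
Let $\sigma=\nu_g$ and assume $|Z|+|\Lie_Zg|+|\div Z|\le K$. Then, for every $1<p<\infty$ and all $u\in\mcomp$,
\[
\|Zu\|_p\le C(p,K)\|(1+\Delta)^{1/2}u\|_p .
\]
\end{cor}

\subsection{Assumptions on $V$, $X$, and $\phi$}
In the rest of this section $\sigma=\nu_g$, $0\le V\in C^1(M)$, and
\begin{equation}\label{E:U}
d\mu=e^{-\phi}d\nu_g,\qquad U=1+|d\phi|^2+V .
\end{equation}
The hypotheses of~\cite{MS}, which go back to~\cite{SY}, are as follows.
\begin{enumerate}
\item[(A1)] $\phi$ and $X$ are smooth and real.
\item[(A2)] For each $\varepsilon>0$ there is $C_\varepsilon$ with $|\hess\phi|\le\varepsilon|d\phi|^2+C_\varepsilon$.
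\item[(A3)] $\div X-X\phi+\theta V\ge-\beta_1$ for some $\theta,\beta_1\in\RR$.
\item[(A4)] $|X|\le\kappa(|d\phi|^2+V+\beta_2)^{1/2}$ for some $\kappa,\beta_2\ge0$.
\item[(A5)] $|dV|\le\gamma V^{3/2}+\beta_3$ for some $\gamma>0$, $\beta_3\ge0$.
\item[(A6)] $\theta/p+(p-1)\gamma(\kappa/p+\gamma/4)<1$.
\end{enumerate}
For drifts of unrestricted size we replace (A4)--(A6) by the next two conditions.
\begin{enumerate}
\item[(B1)] $|\Lie_Xg|+|X\phi|\le KU$.
\item[(B2)] $|dV|\le\gamma_1U^{3/2}+K$ and $|XU|\le\gamma_2U^2+K$, where $\gamma_1,\gamma_2\ge0$ satisfy
\[
\gamma_1+\gamma_2+\tfrac14(p^*-1)\gamma_1^2<\min\{1-\theta/p,\ (p-1)/p^2\}.
\]
\end{enumerate}

\subsection{Realizations of $P^d$}
We write $\hmax$ for the maximal realization of~\eqref{E:P} in $L^p_\mu$. As in~\cite{MS}, we let $H^d$ be its restriction to
\[
\dom(H^d)=\{u\in L^p_\mu\cap W^{2,p}_{\loc}\colon \Delta u,\ (d\phi)^\sharp u,\ Xu,\ Vu\in L^p_\mu\},
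\]
and we set $W^{2,p}_\mu=\{u\in W^{2,p}_{\loc}\colon u,\,du,\,\hess u\in L^p_\mu\}$. The norm of $L^p_\mu$ is denoted by $\|\cdot\|_{p,\mu}$.

\subsection{Statement of the Results on the Domain}
\begin{theorem}\label{T:ou}
Let $M$ be any complete manifold. Assume one of the following:
\begin{enumerate}
\item[(a)] (A1)--(A6) hold and $1<p\le2$;
\item[(b)] (A1)--(A6) hold and $|\Lie_Xg|\le KU$;
\item[(c)] (A1)--(A3), (B1), and (B2) hold.
\end{enumerate}
Then $H^d=\hmax$, and $\mcomp$ is a core for this operator. The operator $-H^d$ generates a quasi-contractive $C_0$-semigroup in $L^p_\mu$, which is analytic in cases (a) and (b). For $u\in\dom(H^d)$ we have
\begin{equation}\label{E:ou}
\|\Delta u\|_{p,\mu}+\|(d\phi)^\sharp u\|_{p,\mu}+\|Xu\|_{p,\mu}+\|Uu\|_{p,\mu}\le C\big(\|P^du\|_{p,\mu}+\|u\|_{p,\mu}\big).
\end{equation}
\end{theorem}

\begin{remark}
Case (c) covers $\phi=|x|^2/2$, $V=0$, $X=|x|^2Jx$ on $\RR^n$ for every skew-symmetric matrix $J$. If $J\neq0$, this drift violates (A4). The hypotheses of (c) are also unaffected if we add to $X$ a Killing field that annihilates $\phi$ and $V$, however fast that field grows.
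\end{remark}

Geometry enters when we ask for the full Hessian. The relevant condition is
\begin{equation}\tag{CZ(p,U)}
\|\hess v\|_p\le C(\|\Delta v\|_p+\|Uv\|_p),\qquad v\in\mcomp .
\end{equation}

\begin{theorem}\label{T:sob}
Assume (A1)--(A6). The following are equivalent:
\begin{enumerate}
\item[(i)] (CZ(p,U)) holds;
\item[(ii)] $\dom(\hmax)\subset W^{2,p}_\mu$;
\item[(iii)] $H^d=\hmax$ and $\dom(H^d)=\{u\in W^{2,p}_\mu\colon Vu\in L^p_\mu\}$.
\end{enumerate}
If we assume instead case (c) of theorem~\ref{T:ou}, then (i) implies that $\dom(H^d)=\{u\in W^{2,p}_\mu\colon Vu,\,Xu\in L^p_\mu\}$.
\end{theorem}

\begin{remark}
We always have $U\ge1$, and $U=1$ when $\phi=V=0$. Hence the conclusion of theorem 2.3 in~\cite{MS} holds for all coefficients satisfying (A1)--(A6) \emph{if and only if} $M$ satisfies (CZ(p)). This is the case if $p\le2$ and the Ricci curvature is bounded from below~\cite{CCT}, and for all $p$ if the curvature tensor is bounded~\cite{HW}.
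\end{remark}

\subsection{Failure of Separation for $p>2$}
The range of $p$ in case (a) is optimal.

\begin{theorem}\label{T:ex}
Let $p>2$. There exist a complete simply connected surface of non-positive curvature and a vector field $X$ with $|X|\le1$ and $\div X=0$ that have the following property. With $\phi=V=0$, the conditions (A1)--(A6) hold, but $Xu\notin L^p$ for some $u\in\dom(\hmax)$. In particular, $H^d$ is not closed, and $-H^d$ does not generate a $C_0$-semigroup.
\end{theorem}

\section{Preliminaries}\label{S:prelim}
In sections~\ref{S:prelim}--\ref{S:main}, the positive constants $c$ and $C$ depend only on $p$ and $K$ unless we say otherwise. By \emph{standard cut-off functions} we mean compactly supported Lipschitz functions $0\le\chi_j\uparrow1$ with $\|d\chi_j\|_\infty\to0$. They exist because $M$ is complete.

\begin{remark}\label{R:smooth}
A partition of unity and mollification give $\widetilde U\in C^\infty(M)$ with $U\le\widetilde U\le U+1$ and $|d\widetilde U-dU|\le(1+|Y|)^{-1}$. If $U$ satisfies (D1)--(D3), then so does $\widetilde U$, with $K+1$ in place of $K$.
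\end{remark}

\subsection{Integration by Parts Formulas}
The first lemma is a weighted form of the classical $L^r$-sectoriality of $\Delta$.

\begin{lemma}\label{L:acc}
Let $1<r<\infty$ and $\cos\alpha>|1-2/r|$. Let $u\in W^{2,r}_{\loc}$, let $w\ge0$ be locally Lipschitz, and assume that $u$ or $w$ has compact support. Then
\begin{equation}\label{E:acc}
\RE\, e^{i\alpha}\int w^2(\Delta u)\bar u|u|^{r-2}\ge c\int_{\{u\ne0\}}w^2|u|^{r-2}|du|^2-C\int|dw|^2|u|^r,
\end{equation}
where $c$ and $C$ depend only on $r$ and $\alpha$. If $u$ is real and $\alpha=0$, then~\eqref{E:acc} also holds with $c=0$ and $C=(r-1)^{-1}$.
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma we may assume that $u$ is smooth. For $\tau>0$ put $F=(|u|^2+\tau)^{1/2}$ and $s=2+(r-2)|u|^2F^{-2}$. Then
\[
\langle du,d(\bar uF^{r-2})\rangle=F^{r-2}\Big(\frac s2|du|^2+\frac{r-2}{2}F^{-2}\bar u^2\langle du,du\rangle\Big).
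\]
The second term in the parentheses has modulus at most $\frac12|s-2||du|^2$. Since $s$ lies between $2$ and $r$, we get
\[
\RE\, e^{i\alpha}\langle du,d(\bar uF^{r-2})\rangle\ge\tfrac12\big(\cos\alpha-|1-2/r|\big)F^{r-2}|du|^2 .
\]
Pair $\Delta u$ with $w^2\bar uF^{r-2}$ and integrate by parts. The term containing $dw$ is at most $2w|dw||u|F^{r-2}|du|$. We apply Young's inequality to it and let $\tau\to0$.

For real $u$ we have $\langle du,d(uF^{r-2})\rangle=(s-1)F^{r-2}|du|^2$. Young's inequality now gives the lower bound $-\int(s-1)^{-1}|dw|^2u^2F^{r-2}$, and $s\to r$ on $\{u\neq0\}$.
\end{proof}

Next, let $u\in C^\infty(M)$ and $v\in\mcomp$. We integrate the identity
\[
Y\langle du,dv\rangle=-(\Lie_Yg)((du)^\sharp,(dv)^\sharp)+\langle dYu,dv\rangle+\langle du,dYv\rangle
\]
and use $Y^\dagger=-Y-\div Y$. This gives the Rellich-type formula
\begin{equation}\label{E:rellich}
([\Delta,Y]u,v)=\int(\Lie_Yg)((du)^\sharp,(dv)^\sharp)+\int(\div Y)\big(v\Delta u-\langle du,dv\rangle\big).
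\end{equation}

\subsection{The Flow of $Y$ and Adapted Cut-off Functions}
In this subsection and the next we assume (D1)--(D3). The flow $\Phi_t$ of $Y$ need not be complete.

\begin{lemma}\label{L:flow}
If $2K|t|U(x)\le1$, then $\Phi_t(x)$ is defined, and at $x$ we have
\[
\tfrac23U\le U\circ\Phi_t\le2U,\qquad |U\circ\Phi_t-U|\le 4K|t|U^2,
\]
\[
e^{-2K|t|U}g\le\Phi_t^*g\le e^{2K|t|U}g,\qquad e^{-2K|t|U}\sigma\le\Phi_t^*\sigma\le e^{2K|t|U}\sigma .
\]
\end{lemma}

\begin{proof}
By (D3) we have $|Y(1/U)|\le K$. This gives the first line for as long as the trajectory exists. The second line follows from (D2) and Gronwall's inequality. Since $Y|Y|^2=(\Lie_Yg)(Y,Y)$, the speed stays bounded on the time interval in question. By completeness, the trajectory exists on the whole interval.
\end{proof}

\begin{lemma}\label{L:cut}
The field $Y/U$ is complete. Furthermore, there are compactly supported Lipschitz functions $0\le\chi_j\uparrow1$ with
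\[
|d\chi_j|\le Cj^{-1}U^{1/2},\qquad|Y\chi_j|\le Cj^{-1}U .
\]
\end{lemma}

\begin{proof}
By remark~\ref{R:smooth} we may assume that $U$ is smooth. Let $\hat g$ be the Riemannian metric whose dual metric is $\xi\mapsto U^{-1}|\xi|^2+U^{-2}\xi(Y)^2$. Its unit ball is
\[
\{aU^{-1}Y+U^{-1/2}e\colon a^2+|e|^2\le1\}.
\]
It suffices to prove that $\hat g$ is complete. Indeed, $Y/U$ has $\hat g$-length at most $1$, and we can take $\chi_j=\min\{1,(2-\hat r/j)_+\}$, where $\hat r$ is the $\hat g$-distance from a point.

Let $x\colon[0,T)\to M$, $T<\infty$, be a unit speed $\hat g$-geodesic. By (D1) and (D3) we have $|(\log U\circ x)'|\le2K$, so $U\le\ell$ along $x$ for some $\ell$. Write $x'=aY+e$, where $a$ and $e$ are continuous and $|a|,|e|\le1$. Choose $t_0<T$ with $4K\ell(T-t_0)\le1$, and put
\[
s(t)=\int_{t_0}^ta,\qquad y(t)=\Phi_{-s(t)}(x(t)).
\]
By lemma~\ref{L:flow}, the curve $y$ is defined on $[t_0,T)$, and $y'=d\Phi_{-s}(e)$ is bounded. Hence $y(t)$ converges to a point $y(T)$ with $U(y(T))\le2\ell$. By the same lemma, $\Phi_{s(T)}(y(T))$ is defined. Therefore $x(t)=\Phi_{s(t)}(y(t))$ converges as $t\to T$, and $\hat g$ is complete.
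\end{proof}

\subsection{A Coercive Estimate of Order Zero}
\begin{lemma}\label{L:zero}
Assume (D1)--(D4) and let $S=\Delta+Y+G$. If $u\in L^p$ is real and $f=(S+\beta)u\in L^p$, then $\delta\|Uu\|_p\le\|f\|_p$. In particular, the maximal realization of $S+\beta$ is injective.
\end{lemma}

\begin{proof}
By elliptic regularity, $u\in W^{2,p}_{\loc}$. For compactly supported Lipschitz $w\geq0$, lemma~\ref{L:acc} gives
\[
\int w^2fu|u|^{p-2}\ge\int\Big[w^2\Big(G+\beta-\frac{\div Y}p\Big)-\frac{Y(w^2)}{p}-\frac{|dw|^2}{p-1}\Big]|u|^p .
\]
Put $U_\ell=\min\{U,\ell\}$ and $w_0^2=U_\ell^p/U$, and take $w=\chi_jw_0$ with $\chi_j$ from lemma~\ref{L:cut}. Almost everywhere $d(w_0^2)=sw_0^2\,dU/U$ with $s\in\{p-1,-1\}$. For both values we have $|s|/p\le1$ and $s^2/(p-1)\le p^*-1$. The terms in which a derivative falls on $\chi_j$ are at most $Cj^{-1}Uw_0^2\le Cj^{-1}\ell^p$. Using (D4) and letting $j\to\infty$, we get
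\[
\delta\|U_\ell u\|_p^p\le\|f\|_p\|U_\ell u\|_p^{p-1}.
\]
It remains to let $\ell\to\infty$.
\end{proof}

\subsection{Two Facts From Operator Theory}
Fix angles, depending only on $p$, such that
\[
\vartheta_0:=\pi|1/p-1/2|<\vartheta_1<\vartheta<\pi/2 .
\]

(F1) Let $A$ be an injective self-adjoint operator such that $e^{-tA}$ is contractive on every $L^r$, $1\le r\le\infty$. Let $F$ be bounded and holomorphic in $\{|\arg w|<\vartheta_1\}$. Then $F(A)$ has norm at most $C(p)\sup|F|$ on $L^p$ and on $L^q$. This is Cowling's theorem~\cite{Cow}; see also~\cite{CD}.

(F2) Let $-B$ generate a $C_0$-semigroup of positive contractions on $L^p$. Then, for all $\zeta_k\ne0$ with $|\arg\zeta_k|\le\vartheta$,
\[
\Big\|\Big(\sum_k|\zeta_k(\zeta_k+B)^{-1}f_k|^2\Big)^{1/2}\Big\|_p\le C(p)\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
\]
We recall the proof of this known fact. Akcoglu's theorem~\cite{Ak} states that the ergodic maximal function of such a semigroup is bounded on $L^p$ with norm at most $q$. By positivity, this maximal function dominates $\cos\vartheta\,|\zeta(\zeta+B)^{-1}f|$. This gives the inequality with $\ell^\infty$ in place of $\ell^2$. The same argument for the adjoint semigroup gives, by duality, the inequality with $\ell^1$. Interpolation completes the proof.

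\section{A Bilinear Gradient Estimate}\label{S:bil}
In this section we assume only (D1). For $\lambda\ge1$ and $z\in\Sigma:=\{|\arg z|\le\pi-\vartheta\}\cup\{0\}$ we put
\[
A=\Delta+\lambda U,\qquad W=\lambda U+|z|,\qquad \NN u=W^{1/2}|du|+W|u| .
\]
We call $\rho>0$ an \emph{admissible weight} if $\log\rho$ is a $2$-Lipschitz function of $\log U$. In that case $|d\rho|\le2KU^{1/2}\rho$, and $\min\{\rho,\ell\}$ is admissible for every $\ell>0$. The function $W$ is admissible.

\begin{lemma}\label{L:bil}
Let $\rho_1,\rho_2$ be admissible and let $u,v\in\mcomp$. Then
\begin{equation}\label{E:bil}
\int\rho_1\rho_2\,\NN u\,\NN v\le C\big(\|\rho_1\Delta u\|_p+\|\rho_1Wu\|_p\big)\big(\|\rho_2\Delta v\|_q+\|\rho_2Wv\|_q\big).
\end{equation}
Furthermore, for $r=\min\{p,q\}$,
\begin{equation}\label{E:small}
\|\rho_2\NN v\|_r\le C\big(\|\rho_2\Delta v\|_r+\|\rho_2Wv\|_r\big).
\end{equation}
\end{lemma}

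For constant weights,~\eqref{E:small} is due to Coulhon and Duong~\cite{CoDu}.

\begin{proof}
We may assume that $p\ge2$, that $u$ and $v$ are real, and that both expressions in parentheses in~\eqref{E:bil} equal $1$. Put
\[
a=\rho_1W|u|,\quad \xi=\rho_1W^{1/2}|du|,\quad b=\rho_2W|v|,\quad\eta=\rho_2W^{1/2}|dv| .
\]
We apply lemma~\ref{L:acc} with $\alpha=0$, first to $u$ with $w^2=\rho_1^pW^{p-1}$, and then to $v$ with $w^2=\rho_2^qW^{q-1}$. In both cases $|dw|^2\le CWw^2$, so that
\begin{equation}\label{E:en}
\int a^{p-2}\xi^2\le C,\qquad\int_{\{b>0\}}b^{q-2}\eta^2\le C .
\end{equation}
We have $\eta=0$ almost everywhere on $\{b=0\}$, and $\|b\|_q\le1$. Hence H\"older's inequality gives $\|\eta\|_q\le C$. This proves~\eqref{E:small}.

Choose $\tau>0$ with $\tau^p\sigma(\supp u)\le1$, and define
\[
\Lambda=\max\{a,\,b^{q-1},\,\tau\},\qquad I=\int\Lambda^{p-2}\xi^2<\infty .
\]
The function $\Lambda$ is Lipschitz and $\int_{\supp u}\Lambda^p\le3$. Moreover, $\Lambda^{2-p}\le b^{q-2}$ on $\{b>0\}$. By~\eqref{E:en} and the Cauchy--Schwarz inequality,
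\begin{equation}\label{E:cs}
\int\xi\eta+\int\xi\Lambda^{p-1}\le CI^{1/2}.
\end{equation}
Now pair $\Delta u$ with $u\rho_1^2W\Lambda^{p-2}$. Since $a\le\Lambda$, integration by parts gives
\[
I\le\int\rho_1|\Delta u|\Lambda^{p-1}+C\int\xi\Lambda^{p-1}+C\int\xi\Lambda^{p-2}W^{-1/2}|d\Lambda| .
\]
The first integral is at most $3$. To estimate the last one, note that $|da|\le CW^{1/2}(\xi+a)$ and $|db|\le CW^{1/2}(\eta+b)$. Note also that $\Lambda^{p-2}b^{q-2}=1$ and $b=\Lambda^{p-1}$ on the set where $\Lambda=b^{q-1}$. Considering the three possible values of $\Lambda$, we find that
\[
\Lambda^{p-2}W^{-1/2}|d\Lambda|\le C\big(a^{p-2}\xi+\eta+\Lambda^{p-1}\big)\quad\text{almost everywhere}.
\]
By~\eqref{E:en} and~\eqref{E:cs} we get $I\le C+CI^{1/2}$, and so $I\le C$.

Finally, $b\le\Lambda^{p-1}$, so~\eqref{E:cs} bounds $\int\xi(\eta+b)$. H\"older's inequality bounds $\int a(\eta+b)$. The sum of these two integrals is the left hand side of~\eqref{E:bil}.
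\end{proof}

\begin{lemma}\label{L:res}
There is $\lambda_0=\lambda_0(p,K)\geq1$ such that the following holds for $\lambda\ge\lambda_0$ and $r\in\{p,q,2\}$. The maximal realization of $A$ in $L^r$ has the domain $\{u\colon\Delta u,\,Uu\in L^r\}$ and has $\mcomp$ as a core. For $z\in\Sigma$ the resolvent $R_z=(A+z)^{-1}$ exists, and for admissible weights we have
\begin{gather}
\|\rho WR_zf\|_r+\|\rho\Delta R_zf\|_r\le C\|\rho f\|_r,\label{E:res}\\
\int\rho_1\rho_2\,\NN(R_zf)\,\NN(R_zh)\le C\|\rho_1f\|_r\|\rho_2h\|_{r'},\label{E:bilres}
\end{gather}
for all $f\in L^r$ and $h\in L^{r'}$, where $r'=r/(r-1)$.
\end{lemma}

\begin{proof}
Let $\alpha=\mp(\pi/2-\vartheta_1)$ according as $\pm\IM z\ge0$. Then $\cos\alpha>\sin\vartheta_0\ge|1-2/r|$ and
\begin{equation}\label{E:rot}
\RE\, e^{i\alpha}(\lambda U+z)\ge cW .
\end{equation}
Apply lemma~\ref{L:acc} to $u\in\mcomp$ with $w^2=\rho^rW^{r-1}$. Since $|dw|^2\le C\lambda^{-1}Ww^2$, for large $\lambda$ we obtain $\|\rho Wu\|_r\le C\|\rho(A+z)u\|_r$. The same bound for $\|\rho\Delta u\|_r$ follows.

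Suppose that $u\in L^r$ and $(A+z)u=0$. Lemma~\ref{L:acc}, with $w$ running through standard cut-off functions, shows that $u=0$. The same is true in $L^{r'}$, so $(A+z)\mcomp$ is dense in $L^r$. Thus the closure of $(A+z)|_{\mcomp}$ is bijective. It therefore coincides with the injective maximal realization, and its domain is as stated.

For bounded weights,~\eqref{E:res} follows by closure. So does~\eqref{E:bilres}, by lemma~\ref{L:bil} (with the exponents $r,r'$), interior elliptic estimates, and Fatou's lemma. For general weights we truncate and use monotone convergence.
\end{proof}

From now on $\lambda\ge\lambda_0$. In $L^2$ the operator $A$ is self-adjoint and $e^{-tA}$ is sub-Markovian. The generator of this semigroup in $L^r$ extends $-A|_{\mcomp}$, so it is the negative of the realization in lemma~\ref{L:res}. Hence the resolvents in $L^p$, $L^q$, and $L^2$ are consistent for $z>0$ and, by analyticity, for $z\in\Sigma$. In particular, $(R_zf,h)=(f,R_zh)$.

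The next proposition is our substitute for~\eqref{E:full-grad}.

\begin{prop}\label{P:dir}
Let $Z$ be a vector field with $|Z|\le KU^{1/2}$. If $p>2$, assume also that $Z$ satisfies (D2). Then, for $\lambda\ge\lambda_0$ and $u\in\mcomp$,
\[
\|Zu\|_p\le C\big(\lambda^{-1/2}\|\Delta u\|_p+\lambda^{1/2}\|Uu\|_p\big).
\]
\end{prop}

\begin{proof}
Take $z=0$, so that $W=\lambda U$ and $|Zu|\le K\lambda^{-1/2}\NN u$. If $p\le2$, the claim follows from~\eqref{E:small}. Let $p>2$ and $v\in\mcomp$. Then
\[
(Zu,Av)=-(Au,Zv+(\div Z)v)+([\Delta,Z]u,v)-\lambda((ZU)u,v).
\]
The first term is at most $C\lambda^{-1/2}\|Au\|_p\|\NN v\|_q$. By~\eqref{E:rellich} and $|ZU|\le K^2U^2$, the other two are at most $C\lambda^{-1}\int(\NN u+|\Delta u|)\NN v$. Lemmas~\ref{L:bil} and~\ref{L:res} now give
\[
|(Zu,Av)|\le C\lambda^{-1/2}\big(\|\Delta u\|_p+\lambda\|Uu\|_p\big)\|Av\|_q .
\]
Since $A\mcomp$ is dense in $L^q$, the claim follows.
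\end{proof}

\section{The Commutator Estimate}\label{S:comm}
In this section we assume (D1)--(D3), with $U$ smooth. We put $B=Y+5KU$.

\begin{lemma}\label{L:B}
The maximal realization of $B$ in $L^p$ has $\mcomp$ as a core, and $-B$ generates a $C_0$-semigroup of positive contractions. The resolvent $Q_\zeta=(\zeta+B)^{-1}$ exists for $\RE\zeta>-1$, and for admissible $\rho$ we have
\begin{equation}\label{E:Q}
\|\rho Q_\zeta f\|_p\le(1+\RE\zeta)^{-1}\|\rho f\|_p,\qquad f\in L^p .
\end{equation}
\end{lemma}

\begin{proof}
We have $|Y\rho|\le2KU\rho$. Hence, for $u\in\mcomp$,
\begin{equation}\label{E:Bacc}
\RE\int\rho^p(Bu)\bar u|u|^{p-2}=\int\Big(5KU-\frac{\div Y}p-\frac{Y\rho}\rho\Big)\rho^p|u|^p\ge\|\rho u\|_p^p .
\end{equation}
The field $\widetilde Y=Y/U$ is complete by lemma~\ref{L:cut}, and $|\div\widetilde Y|\le2K$. For $\psi\in\mcomp$,
\[
B(\psi/U)=(\widetilde Y-U^{-2}(YU)+5K)\psi,\qquad B^\dagger(\psi/U)=(-\widetilde Y-\div\widetilde Y+5K)\psi .
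\]
Both right hand sides have the form $(\pm\widetilde Y+k+5K)\psi$, where $k$ is smooth and $|k|\le2K$. Solving the transport equation $\partial_t\psi+(\pm\widetilde Y+k)\psi=0$ along the flow, we obtain a $C_0$-group on $L^r$, $1<r<\infty$, of norm at most $e^{4K|t|}$. This group preserves $\mcomp$, which is therefore a core for its generator. It follows that $B\mcomp$ is dense in $L^p$ and that $B^\dagger\mcomp$ is dense in $L^q$.

By the first density statement and~\eqref{E:Bacc}, the closure of $B|_{\mcomp}$ is invertible, and the closure of $(B-1)|_{\mcomp}$ is $m$-accretive. By the second, the maximal realization of $B$ is injective, so it equals the closure of $B|_{\mcomp}$. The estimate~\eqref{E:Q} follows from~\eqref{E:Bacc}, first for bounded $\rho$ and then by truncation.

Finally, the computation~\eqref{E:Bacc} gives $(Bu,u_+^{p-1})\ge0$ for real $u\in\mcomp$, and hence for real $u\in\dom(B)$. So if $s>0$ and $(s+B)u\le0$, then $u_+=0$. This proves positivity.
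\end{proof}

\begin{lemma}\label{L:comm}
Let $z\in\Sigma$. Then $R_z$ maps $\dom(B)$ into itself, and $C_z:=BR_z-R_zB$ extends to a bounded operator on $L^p$. If $\rho_1,\rho_2$ are admissible and $\rho_1\rho_2W\ge U$, then
\begin{equation}\label{E:comm}
|(C_zf,h)|\le C\|\rho_1f\|_p\|\rho_2h\|_q,\qquad f\in L^p,\ h\in L^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\HH=\{w\in W^{1,2}_{\loc}\colon dw,\,U^{1/2}w\in L^2\}$, with its natural norm, and put
\[
\mathfrak a(w,\psi)=\int\langle dw,d\psi\rangle+\int(\lambda U+z)w\psi .
\]
By completeness, $\mcomp$ is dense in $\HH$. Let $f\in\mcomp$ and $u=R_zf\in C^\infty(M)$. Lemma~\ref{L:res}, with $r=2$ and all weights equal to $U$, shows that
\begin{equation}\label{E:qual}
U^2u,\quad U^{3/2}du,\quad U\Delta u\ \in L^2 .
\end{equation}

\emph{Step 1: $Yu\in\HH$.} Since we have no bound on $|Y|$, we use difference quotients along the flow. In this step, constants may depend on $f$, $\lambda$, and $z$, but not on the small parameter $t>0$.

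On $\Omega_t=\{2KtU<1\}$ put $u_t=u\circ\Phi_t$ and $w_t=(u_t-u)/t$. Let $\langle\cdot,\cdot\rangle_t$ be the dual metric of $\Phi_t^*g$, and write $\Phi_t^*\sigma=J_t\sigma$. Pulling back the equation for $u$, we get
\[
\int\big(\langle du_t,d\psi\rangle_t+(\lambda U\circ\Phi_t+z)u_t\psi\big)J_t=\int(f\circ\Phi_t)\psi J_t,\qquad\psi\in C_c^\infty(\Omega_t).
\]
We subtract the identity $\mathfrak a(u,\psi)=(f,\psi)$ and divide by $t$. By lemma~\ref{L:flow},
\[
|\mathfrak a(w_t,\psi)|\le C\int\big(U|du_t||d\psi|+U^2|u_t||\psi|\big)+\int t^{-1}|(f\circ\Phi_t)J_t-f|\,|\psi| .
\]
By~\eqref{E:qual} and a change of variables, $U^2u_t$ and $Udu_t$ are bounded in $L^2(\Omega_t)$. So is $t^{-1}((f\circ\Phi_t)J_t-f)$, because $f\in\mcomp$. Thus
\begin{equation}\label{E:dq}
|\mathfrak a(w_t,\psi)|\le C\|\psi\|_\HH .
\end{equation}

Let $\chi_t=\min\{1,(2-8KtU)_+\}$. This function is supported in $\Omega_t$, and $|d\chi_t|\le8K^2tU^{3/2}$. Consequently $|w_t\,d\chi_t|\le CU^{3/2}(|u_t|+|u|)$, so $w_t\,d\chi_t$ is bounded in $L^2$. Using standard cut-off functions and mollification, we may take $\psi=\chi_t^2\bar w_t$ in~\eqref{E:dq}. Put $e_t^2=\int\chi_t^2(|dw_t|^2+U|w_t|^2)$, which is finite. By~\eqref{E:rot} and Young's inequality,
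\[
ce_t^2-C\le\RE\, e^{i\alpha}\mathfrak a(w_t,\chi_t^2\bar w_t)\le C(e_t+1).
\]
Therefore $\chi_tw_t$ is bounded in $\HH$. It converges to $Yu$ locally uniformly as $t\to0$, and so $Yu\in\HH$.

\emph{Step 2: the estimate.} By step 1 and~\eqref{E:qual} we have $Bu\in\HH$. For $\psi\in\mcomp$,
\begin{equation}\label{E:weak}
\mathfrak a(Bu,\psi)=(Bf,\psi)+\mathfrak c(u,\psi),
\end{equation}
where $\mathfrak c(u,\psi)=([A,B]u,\psi)$. By~\eqref{E:rellich},
\begin{align*}
\mathfrak c(u,\psi)={}&\int(\Lie_Yg)((du)^\sharp,(d\psi)^\sharp)+\int(\div Y)\big(\psi\Delta u-\langle du,d\psi\rangle\big)\\
&+5K\int\langle dU,u\,d\psi-\psi\,du\rangle-\lambda\int(YU)u\psi .
\end{align*}
By~\eqref{E:qual}, this expression is continuous in $\psi\in\HH$. Hence~\eqref{E:weak} holds for $\psi=v:=R_zh$, where $h\in\mcomp$. Since $\mathfrak a(Bu,v)=(Bu,h)$, we obtain
\[
(Bu-R_zBf,h)=\mathfrak c(u,v).
\]
The conditions (D1)--(D3) give
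\[
|\mathfrak c(u,v)|\le C\int\frac UW(\NN u\,\NN v+|\Delta u|\,W|v|),
\]
where $C$ again depends only on $p$ and $K$. By~\eqref{E:bilres} and~\eqref{E:res}, this proves~\eqref{E:comm} for $f,h\in\mcomp$.

Taking $\rho_1=\rho_2=1$, we see that $Bu\in L^p$ and that $C_z$ is bounded. Since $\mcomp$ is a core for $B$, it follows that $R_z\dom(B)\subset\dom(B)$ and that $BR_z=R_zB+C_z$ on $\dom(B)$. The general case of~\eqref{E:comm} follows by density.
\end{proof}

\section{Proof of Theorem~\ref{T:sep}}\label{S:main}
By remark~\ref{R:smooth} we may assume that $U$ is smooth. Let $\Gamma$ be the positively oriented boundary of the sector $\{|\arg\zeta|<\vartheta\}$, and let $\Gamma_j=\Gamma\cap\{|\zeta|\le j\}$. For $\zeta\in\Gamma$, both $\zeta$ and $-\zeta$ belong to $\Sigma$. Define
\[
D_\zeta=R_\zeta-R_{-\zeta}=2\zeta(\zeta^2-A^2)^{-1},\qquad\Psi_\zeta=\zeta AR_\zeta^2,
\]
\[
T_j=\frac2{\pi i}\int_{\Gamma_j}D_\zeta Q_\zeta\Psi_\zeta\,d\zeta .
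\]
The integrand has norm at most $C(1+|\zeta|)^{-2}$ in $L^p$. Hence $T_j$ converges in norm to an operator $T$. By lemma~\ref{L:comm}, each $T_j$ maps $L^p$ into $\dom(A)\cap\dom(B)$. We will show that $T$ is an approximate right inverse of $A+B$.

\subsection{The Main Term}
Put $F_1(w)=w/(1-w^2)$ and $F_2(w)=w/(1+w)^2$. Then $AD_\zeta=2F_1(A/\zeta)$ and $\Psi_\zeta=F_2(A/\zeta)$, so that
\[
(AT_jf,h)=\frac4{\pi i}\int_{\Gamma_j}\big(\zeta Q_\zeta F_2(A/\zeta)f,\,F_1(A/\zeta)h\big)\frac{d\zeta}\zeta .
\]
Fix $t\in[1,2]$ and a sign, and let $\zeta_k=2^kte^{\pm i\vartheta}$ for $k\in\mathbb Z$. For $|\arg w|<\vartheta_1$ and $i=1,2$ we have
\[
|F_i(w/\zeta_k)|\le C\min\{|w/\zeta_k|,|\zeta_k/w|\}.
\]
Hence all finite sums $\sum_k\pm F_i(w/\zeta_k)$ are bounded by $C$ in that sector. By (F1) and Khintchine's inequality,
\[
\Big\|\Big(\sum_k|F_i(A/\zeta_k)f|^2\Big)^{1/2}\Big\|_r\le C\|f\|_r,\qquad r\in\{p,q\}.
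\]
Together with (F2) and H\"older's inequality, this gives
\[
\sum_k\big|\big(\zeta_kQ_{\zeta_k}F_2(A/\zeta_k)f,\,F_1(A/\zeta_k)h\big)\big|\le C\|f\|_p\|h\|_q .
\]
Integrating over $t\in[1,2]$ against $dt/t$, we get
\begin{equation}\label{E:AT}
\|AT_jf\|_p\le C\|f\|_p .
\end{equation}

\subsection{The Error Term}
Write $A+B=(\zeta+B)-(\zeta-A)$, and note that $(\zeta-A)D_\zeta=2\zeta R_\zeta$. By lemma~\ref{L:comm},
\begin{equation}\label{E:alg}
(A+B)D_\zeta Q_\zeta\Psi_\zeta=D_\zeta\Psi_\zeta-2\zeta R_\zeta Q_\zeta\Psi_\zeta+(C_\zeta-C_{-\zeta})Q_\zeta\Psi_\zeta .
\end{equation}
Let $f\in\mcomp$. Then $\Psi_\zeta f=\zeta R_\zeta^2Af=O(|\zeta|^{-1})$. So the first two terms on the right, applied to $f$, are $O(|\zeta|^{-2})$. The second term is holomorphic near the closed sector $\{|\arg\zeta|\le\vartheta\}$ and obeys the same bound there. Its integral over $\Gamma$ therefore vanishes. For the first term we use the spectral theorem and the residue computation
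\[
\frac2{\pi i}\int_\Gamma\frac{2a\zeta^2\,d\zeta}{(\zeta-a)(\zeta+a)^3}=1,\qquad a>0,
\]
which give $\frac2{\pi i}\int_\Gamma D_\zeta\Psi_\zeta f\,d\zeta=f$.

To handle the third term, let $s=|\zeta|$, so that $W=\lambda U+s$, and put
\[
m_s=\frac{(s\lambda U)^{1/2}}{\lambda U+s},\qquad\rho_1=\Big(\frac U{s\lambda}\Big)^{1/2}.
\]
These weights are admissible, and they satisfy
\[
\rho_1m_sW=U,\qquad \rho_1/W=m_s/(s\lambda).
\]
Write $\Psi_\zeta=\zeta(1-\zeta R_\zeta)R_\zeta$. Using~\eqref{E:Q} once and~\eqref{E:res} twice, we get, for $f\in L^p$,
\[
\|\rho_1Q_\zeta\Psi_\zeta f\|_p\le C\|\rho_1R_\zeta f\|_p\le C\|\rho_1W^{-1}f\|_p=\frac C{s\lambda}\|m_sf\|_p .
\]
Hence~\eqref{E:comm}, with $\rho_2=m_s$, yields
\[
|(C_{\pm\zeta}Q_\zeta\Psi_\zeta f,h)|\le\frac C{s\lambda}\|m_sf\|_p\|m_sh\|_q .
\]
For every $x\in M$ and $r>0$ we have
\[
\int_0^\infty m_s(x)^r\,\frac{ds}s=\int_0^\infty\frac{t^{r/2}}{(1+t)^r}\,\frac{dt}t<\infty,
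\]
and this number depends only on $r$. By H\"older's inequality in $s$ and Fubini's theorem,
\[
\int_\Gamma\big|\big((C_\zeta-C_{-\zeta})Q_\zeta\Psi_\zeta f,h\big)\big|\,|d\zeta|\le\frac C\lambda\|f\|_p\|h\|_q .
\]
Thus $E=\frac2{\pi i}\int_\Gamma(C_\zeta-C_{-\zeta})Q_\zeta\Psi_\zeta\,d\zeta$ exists as a weak integral, and $\|E\|\le C/\lambda$.

\subsection{Conclusion of the Proof}
Let $f\in\mcomp$. We have shown that $T_jf\to Tf$, that $AT_jf$ is bounded, and that $(A+B)T_jf\to(1+E)f$ weakly. Now $L^p$ is reflexive, and the graphs of $A$ and $B$ are weakly closed. Hence $Tf\in\dom(A)\cap\dom(B)$ and
\[
(A+B)Tf=(1+E)f,\qquad\|ATf\|_p+\|BTf\|_p\le C\|f\|_p .
\]
By density, these statements hold for all $f\in L^p$.

Fix $\lambda=\lambda(p,K)$ so large that $\|E\|\le1/2$ and that $G=(\lambda+5K)U$ satisfies (D4) with $\delta=1$ and $\beta=0$. Let $u$ be as in the theorem, and put $f=(\Delta+Y+G)u\in L^p$. The function $T(1+E)^{-1}f$ solves the same equation, so it equals $u$ by lemma~\ref{L:zero}. Therefore $u\in\dom(A)\cap\dom(B)$ and
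\[
\|Au\|_p+\|Bu\|_p\le C\|f\|_p\le C\big(\|\Delta u+Yu\|_p+\|Uu\|_p\big).
\]
This proves~\eqref{E:main}. $\hfill\square$

\section{Proofs of Theorem~\ref{T:gen} and Corollary~\ref{C:riesz}}\label{S:gen}
\subsection{Proof of Theorem~\ref{T:gen}}
Let $u$ belong to the maximal domain. Lemma~\ref{L:zero}, applied to $\RE u$ and $\IM u$, gives $\delta\|Uu\|_p\le2\|(S+\beta)u\|_p$. Since $|G|\le KU$, theorem~\ref{T:sep} applies. This gives the estimate and the description of the domain.

The formal adjoint $S^\dagger=\Delta-Y+(G-\div Y)$ satisfies (D1)--(D4) with the exponent $q$, because
\[
(G-\div Y)+q^{-1}\div Y=G-p^{-1}\div Y .
\]
By lemma~\ref{L:zero} for $S^\dagger$, the space $(S+\beta)\mcomp$ is dense in $L^p$. By lemma~\ref{L:acc} with $w=1$ and by (D4), the operator $S+\beta-\delta$ is accretive on $\mcomp$. So the closure of $(S+\beta)|_{\mcomp}$ is $m$-accretive and invertible. It equals the maximal realization, since the latter is injective. The Lumer--Phillips theorem gives the semigroup. Positivity follows, as in lemma~\ref{L:B}, from the inequality $((S+\beta)u,u_+^{p-1})\ge0$ for real $u\in\mcomp$. $\hfill\square$

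\subsection{Proof of Corollary~\ref{C:riesz}}
Take $U=1$, $Y=Z$, and $\lambda=\lambda_0$. The operators $\Delta^{1/2}A^{-1/2}$ and $A^{1/2}(1+\Delta)^{-1/2}$ are integrals of $e^{-t\Delta}$ against finite measures, so they are bounded on every $L^r$. By corollary 1.2 of~\cite{CJLL}, on every complete manifold the operator $d\Delta^{-1/2}$ is bounded on $L^r$ for $1<r\le2$, with a bound depending only on $r$. Hence $dA^{-1/2}$ is bounded on these spaces, which settles the case $p\le2$.

Let $p>2$. Lemma~\ref{L:comm}, with constant weights, gives $\|C_z\|\le C/(\lambda+z)$ for $z>0$. We use the formula $A^{-1/2}=\pi^{-1}\int_0^\infty z^{-1/2}R_z\,dz$. For $f,h\in\mcomp$ it yields
\[
(ZA^{-1/2}f,h)=-\big(f,(Z+\div Z)A^{-1/2}h\big)+\frac1\pi\int_0^\infty(C_zf,h)\,\frac{dz}{z^{1/2}} .
\]
Since $q<2$, both terms are at most $C\|f\|_p\|h\|_q$. Thus $ZA^{-1/2}$ is bounded on $L^p$, and the corollary follows. $\hfill\square$

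\section{Proofs of Theorems~\ref{T:ou} and~\ref{T:sob}}\label{S:ou}
In this section $\sigma=\nu_g$ and $U$ is given by~\eqref{E:U}. Constants may now depend on $n$ and on all the constants in the hypotheses.

\subsection{Reduction to the Volume Measure}
As in~\cite{MS,SY}, we write $u=e^{\phi/p}v$, so that $\|u\|_{p,\mu}=\|v\|_p$. For every vector field $Z$ we have
\begin{equation}\label{E:conj}
\begin{aligned}
e^{-\phi/p}Zu&=Zv+p^{-1}(Z\phi)v,\\
e^{-\phi/p}\Delta u&=\Delta v-2p^{-1}(d\phi)^\sharp v+(p^{-1}\Delta\phi-p^{-2}|d\phi|^2)v .
\end{aligned}
\end{equation}
Hence $e^{-\phi/p}P^du=Sv$ with $S=\Delta+Y+G$, where
\[
Y=-X+\Big(1-\frac2p\Big)(d\phi)^\sharp,\qquad G=V+\frac{p-1}{p^2}|d\phi|^2+\frac{\Delta\phi-X\phi}p .
\]
Under each of our sets of hypotheses, $U$ satisfies (D1), and
\[
|\hess\phi|+|X\phi|+|G|\le CU .
\]
The field $(d\phi)^\sharp$ has length at most $U^{1/2}$, and its deformation tensor is $2\hess\phi$. So proposition~\ref{P:dir} always applies to it. We also note that $|\div X|\le\frac n2|\Lie_Xg|$.

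We will use theorem 2.1 and lemma 5.3 of~\cite{MS}. They state that, on a complete manifold and under (A1)--(A6), the space $\mcomp$ is a core for $\hmax$, the operator $-\hmax$ generates a quasi-contractive analytic $C_0$-semigroup, and
\begin{equation}\label{E:MS}
\|Uv\|_p\le C(\|Sv\|_p+\|v\|_p),\qquad v\in\mcomp .
\end{equation}

\subsection{Proof of Theorem~\ref{T:ou}}
We first show that, for $v\in\mcomp$,
\begin{equation}\label{E:v}
\|\Delta v\|_p+\|(d\phi)^\sharp v\|_p+\|Xv\|_p+\|Uv\|_p\le C(\|Sv\|_p+\|v\|_p).
\end{equation}
In cases (a) and (b), proposition~\ref{P:dir} applies to $X$ as well. Taking $\lambda$ large, we get
\[
\|(d\phi)^\sharp v\|_p+\|Xv\|_p\le\tfrac12\|\Delta v\|_p+C\|Uv\|_p .
\]
Since $\Delta v=Sv-Yv-Gv$, this and~\eqref{E:MS} give~\eqref{E:v}.

In case (c) we check the hypotheses of theorem~\ref{T:gen}. The condition (D2) follows from (B1) and (A2). Let $\varepsilon>0$. By (A2) and (B2),
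\[
|dU|\le(\gamma_1+\varepsilon)U^{3/2}+C_\varepsilon,\qquad |YU|/U\le(\gamma_1+\gamma_2+\varepsilon)U+C_\varepsilon,
\]
which gives (D3). By (A2) and (A3),
\begin{align*}
G-\frac{\div Y}p&=V+\frac{\div X-X\phi}p+\frac{p-1}{p^2}\big(|d\phi|^2+2\Delta\phi\big)\\
&\ge\Big(\min\Big\{1-\frac\theta p,\frac{p-1}{p^2}\Big\}-\varepsilon\Big)U-C_\varepsilon .
\end{align*}
For small $\varepsilon$, the strict inequality in (B2) now gives (D4). Theorem~\ref{T:gen} provides the core property, the semigroup, and the bounds for $\Delta v$, $Yv$, and $Uv$. Proposition~\ref{P:dir} then bounds $(d\phi)^\sharp v$, and hence also $Xv$. This proves~\eqref{E:v}.

By~\eqref{E:conj}, the estimate~\eqref{E:v} implies~\eqref{E:ou} for $u\in\mcomp$. Since $\mcomp$ is a core,~\eqref{E:ou} holds on $\dom(\hmax)$. By elliptic regularity, $\dom(\hmax)\subset W^{2,p}_{\loc}$. Therefore $H^d=\hmax$. $\hfill\square$

\subsection{Preliminary Lemmas for Theorem~\ref{T:sob}}
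Neither of the next two lemmas needs any geometric assumption beyond completeness.

\begin{lemma}\label{L:int}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|U^{1/2}dv\|_p\le\varepsilon\|\hess v\|_p+C_\varepsilon\|Uv\|_p,\qquad v\in\mcomp .
\]
\end{lemma}

\begin{proof}
For $p\le2$ we use~\eqref{E:small} with $W=\lambda U$ and $\lambda$ large, together with $|\Delta v|\le\sqrt n|\hess v|$. Let $p>2$, let $v$ be real, and put $J=\|U^{1/2}dv\|_p$. By (D1) and H\"older's inequality,
\[
J^p=\int v\,d^\dagger\big(U^{p/2}|dv|^{p-2}dv\big)\le C\|Uv\|_p\big(J^{p-2}\|\hess v\|_p+J^{p-1}\big).
\]
The claim follows from Young's inequality.
\end{proof}

The second lemma follows lemmas 8.3 and 8.4 of~\cite{MS}, but it avoids the use of Hessian cut-off functions.

\begin{lemma}\label{L:hardy}
Assume (A2). If $u\in W^{2,p}_\mu$, then $|d\phi||du|\in L^p_\mu$ and $|d\phi|^2u\in L^p_\mu$.
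\end{lemma}

\begin{proof}
Put $m=(1+|d\phi|^2)^{1/2}$, so that $|dm|\le|\hess\phi|$. By (A2),
\[
e^\phi\div\big(e^{-\phi}m^{p-2}(d\phi)^\sharp\big)\le-\tfrac12m^p+C .
\]
We multiply by $|w|^p$, integrate by parts against $\mu$, and use Young's inequality. This gives
\begin{equation}\label{E:hardy}
\|mw\|_{p,\mu}\le C(\|dw\|_{p,\mu}+\|w\|_{p,\mu})
\end{equation}
for compactly supported $w\in W^{1,p}_{\loc}$. By means of standard cut-off functions,~\eqref{E:hardy} extends to all $w$ with $w,dw\in L^p_\mu$. Taking $w=u$ and $w=|du|$, we get $mu\in L^p_\mu$ and $m|du|\in L^p_\mu$.

Now let $m_\ell=\min\{m,\ell\}$. The form $dm_\ell$ is bounded, and $|dm_\ell|\le\varepsilon mm_\ell+C_\varepsilon$. We apply~\eqref{E:hardy} to $w=m_\ell u$ and absorb the term containing $\varepsilon$. This bounds $\|mm_\ell u\|_{p,\mu}$ independently of $\ell$. Hence $m^2u\in L^p_\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sob}}
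By the product rule and (A2),
\begin{equation}\label{E:hess}
|e^{-\phi/p}du|+|e^{-\phi/p}\hess u-\hess v|\le C(U^{1/2}|dv|+U|v|).
\end{equation}
Under (A4) we also have
\begin{equation}\label{E:low}
|Xv|+|(d\phi)^\sharp v|+|Sv-\Delta v|\le C(U^{1/2}|dv|+U|v|).
\end{equation}

(i)$\Rightarrow$(iii). Lemma~\ref{L:int} and (CZ(p,U)) give~\eqref{E:full-grad}. Together with~\eqref{E:low} and~\eqref{E:MS}, this yields~\eqref{E:v}. As before, it follows that $H^d=\hmax$. By~\eqref{E:hess}, \eqref{E:full-grad}, (CZ(p,U)), and~\eqref{E:v}, the graph norm controls the norm of $W^{2,p}_\mu$ on the core $\mcomp$. Hence $\dom(H^d)\subset\{u\in W^{2,p}_\mu\colon Vu\in L^p_\mu\}$.

Conversely, let $u\in W^{2,p}_\mu$ and $Vu\in L^p_\mu$. By lemma~\ref{L:hardy}, the functions $\Delta u$, $(d\phi)^\sharp u$, and $Uu$ belong to $L^p_\mu$. By~\eqref{E:conj}, we then have $\Delta v,Uv\in L^p$. By lemma~\ref{L:res}, $v$ is a limit of test functions in the norm $\|\Delta v\|_p+\|Uv\|_p$. So~\eqref{E:full-grad} gives $U^{1/2}dv\in L^p$, and~\eqref{E:low} gives $Sv\in L^p$. Thus $u\in\dom(\hmax)$.

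(iii)$\Rightarrow$(ii). This is immediate.

(ii)$\Rightarrow$(i). By the closed graph theorem, $\|\hess u\|_{p,\mu}\le C(\|Sv\|_p+\|v\|_p)$ for $v\in\mcomp$. By~\eqref{E:hess} and~\eqref{E:low},
\[
\|\hess v\|_p\le C\big(\|\Delta v\|_p+\|U^{1/2}dv\|_p+\|Uv\|_p\big).
\]
Lemma~\ref{L:int} allows us to absorb the middle term.

Finally, assume case (c) of theorem~\ref{T:ou} together with (i). We already know~\eqref{E:v} and the core property. So the inclusion $\dom(H^d)\subset W^{2,p}_\mu$ follows as above. Conversely, if $u\in W^{2,p}_\mu$ and $Vu,Xu\in L^p_\mu$, then $u\in\dom(H^d)$ by lemma~\ref{L:hardy}. $\hfill\square$

\section{Proof of Theorem~\ref{T:ex}}\label{S:ex}
Choose an integer $k$ with $(k-1)(p-2)\ge2$, and let $f(z)=\sin^k(z^2)$. We equip $M=\mathbb C$ with the metric
\[
g=(1+|f'(z)|^2)|dz|^2 .
\]
This metric is complete. Its curvature is non-positive, because $\log(1+|f'|^2)$ is subharmonic. The function $\psi=\RE f$ is harmonic, and $|d\psi|^2=|f'|^2/(1+|f'|^2)\le1$. Thus $X=(d\psi)^\sharp$ satisfies $|X|\le1$ and $\div X=0$. With $\phi=V=0$, the conditions (A1)--(A6) hold with $\theta=0$, $\kappa=\beta_2=1$, and $\gamma$ small. For $u=e^{-\psi/2}w$ we compute
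\begin{equation}\label{E:exconj}
P^du=e^{-\psi/2}\big(\Delta w+\tfrac14|d\psi|^2w\big),\qquad Xu=e^{-\psi/2}\big(Xw-\tfrac12|d\psi|^2w\big).
\end{equation}

Near the point $z=\sqrt{2\pi j}$, $j\ge1$, we use the coordinate $\omega=z^2-2\pi j$, with $|\omega|\le1$. In this coordinate, $f=F(\omega):=\sin^k\omega$ and
\[
g=\varrho_j|d\omega|^2,\qquad\varrho_j=|F'(\omega)|^2+\frac1{4|\omega+2\pi j|}.
\]
The functions $\psi$ and $\varrho_j$ are bounded on the disc, uniformly in $j$. Since $F'\neq0$ for $0<|\omega|\le1$, the functions $\varrho_j$ are also uniformly bounded away from zero on $\frac12\le|\omega|\le1$.

Fix a function $\chi\in C_c^\infty(\{|\omega|<1\})$ which equals $1$ on $|\omega|\le\frac12$. In the $j$-th disc, put $w_j=\chi(\omega)\RE\omega$ and $u_j=e^{-\psi/2}w_j$. Then $u_j\in\mcomp$, and $\Delta w_j$ vanishes on $|\omega|\le\frac12$. By~\eqref{E:exconj}, the sequences $\|u_j\|_p$ and $\|P^du_j\|_p$ are bounded.

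On the other hand, $Xw_j=\varrho_j^{-1}\RE F'$ on $|\omega|\le\frac12$. Let $dA$ be the Lebesgue measure in the $\omega$-plane. By Fatou's lemma,
\[
\liminf_{j\to\infty}\|Xw_j\|_p^p\ge\int_{|\omega|\le1/2}|\RE F'|^p|F'|^{2-2p}\,dA .
\]
Near $0$, in a thin sector around the positive real axis, the integrand is comparable to $|\omega|^{-(k-1)(p-2)}$. So the integral is infinite, and $\|Xu_j\|_p\to\infty$.

By the closed graph theorem, $X$ does not map $\dom(\hmax)$ into $L^p$. Thus $H^d$ is a proper restriction of $\hmax$ whose domain contains the core $\mcomp$. It is therefore not closed. $\hfill\square$

\begin{remark}
Taking $U=1$ and $Y=-X$, we see that for $p>2$ the bound on $\Lie_Yg$ cannot be removed from theorem~\ref{T:sep} or from proposition~\ref{P:dir}. Taking instead $\phi=-\psi$ with no additional drift, and using the same functions $u_j$, we see that $\hess\phi$ cannot be replaced by $\Delta\phi$ in the hypothesis (A2) of theorem~\ref{T:ou}.
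\end{remark}

\end{document}
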